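\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dist}{\mathrm{dist}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\ball}{\mathrm{ball}}
\newcommand{\polylog}{\,\mathrm{polylog}}
\newcommand{\ES}{\textsc{ES}}
\newcommand{\eps}{\epsilon}

\title{Deterministic Decremental SSSP in Almost-Linear Time:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Decremental single-source shortest paths is the problem of keeping track of
distances from a source while edges are removed from a graph. Bernstein,
Probst Gutenberg and Saranurak [FOCS'21] proved that in undirected graphs,
$(1+\eps)$-approximate distances and paths can be maintained
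deterministically in $m^{1+o(1)}$ total time. We give a short proof of this
theorem that assumes nothing beyond heaps and Dijkstra's algorithm. In
addition, the paths that we report are simple.

The main step is a recursive algorithm for maintaining a set of small
diameter. It repeatedly joins far-apart vertices of a small auxiliary graph
by short paths. A counting argument shows that this can go on for long only
if the adversary destroys many of the paths. This argument replaces expander
embedding, expander pruning and shortest-path oracles for expanders.
\end{abstract}

\section{Introduction}

The single-source shortest paths (SSSP) problem asks for the distances from
a source $s$ to all vertices of a weighted graph with $n$ vertices and $m$
edges. In its \emph{decremental} version, an adversary deletes edges or
raises their weights, and the distances must be kept up to date.
Deterministic solutions are of special interest because they stay correct
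when the updates depend on earlier answers, as they do inside flow
algorithms.

For undirected graphs, Bernstein, Probst Gutenberg and Saranurak
\cite{BGS21} gave a deterministic $(1+\eps)$-approximation with
almost-linear total update time. The known proofs of their theorem all rest
on other large data structures. This paper proves it from first principles.

\subsection{Previous Work}

\paragraph{Decremental SSSP.}
The tree of Even and Shiloach \cite{ES81} maintains distances up to $L$ in
total time $O(mL)$. Henzinger, Krinninger and Nanongkai \cite{HKN14} reached
almost-linear time for $(1+\eps)$-approximate distances, using randomization
against an oblivious adversary. Deterministic algorithms were polynomially
slower in sparse graphs \cite{BC16,GW20} until \cite{BGS21}.

\paragraph{Proofs of the Almost-Linear Bound.}
The proof in \cite{BGS21} maintains low-diameter sets, called robust cores,
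by embedding expanders into a hypergraph. It invokes a deterministic
cut-matching game \cite{KRV09,CGL20}, a flow algorithm for hypergraphs
\cite{BGS20} and expander pruning \cite{SW19}. To report paths, it revisits
each component and adds an oracle for short paths in expanders \cite{CS21}.

Kyng, Meierhans and Probst Gutenberg \cite{KMP24} gave a simpler and faster
implementation of the same framework. It is built on their fully dynamic
vertex sparsifier, which uses low-stretch trees and dynamic spanners. Kyng,
Meierhans and Z\"ocklein \cite{KMZ24} removed expanders from the underlying
all-pairs data structure, by bootstrapping it together with a dynamic
spanner. Recently, Cui, Li, Miao and Wang \cite{CLMW26} obtained
almost-linear time even for directed graphs. Their decremental algorithm
maintains distances but not paths. It is an interior point method on top of
the dynamic minimum-ratio cut structure of \cite{BCK24}, which in turn
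maintains an expander hierarchy.

\subsection{Our Result}

We prove the main theorem of \cite{BGS21}.

\begin{theorem}[Decremental SSSP]\label{thm:main}
Let $G$ be an undirected graph with weights in $[1,W]$ that undergoes edge
deletions and weight increases. Let $s$ be a source and let
$\eps>1/\polylog(n)$. A deterministic data structure explicitly maintains
$(1+\eps)$-approximations of the distances from $s$ to all vertices, in
total time $m^{1+o(1)}\polylog W$. Given a vertex $t$ reachable from $s$, it
returns a $(1+\eps)$-approximate shortest $s$-$t$ path $\pi$ in time
$|\pi|\,n^{o(1)}$.
\end{theorem}

As usual, the bound does not count the constant time needed to read each
weight increase. Our path $\pi$ is simple, whereas the paths of \cite{BGS21}
may repeat vertices. Our $o(1)$ is $O(1/\sqrt{\log\log m})$, which is larger
than in \cite{KMP24}. We do not treat the threshold-subpath queries of
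\cite{BGS21} or their application to min-cost flow.

\subsection{Technical Contributions}

\paragraph{What is Borrowed.}
The outline is that of \cite{BGS21}: robust cores yield a covering, and the
covering yields an emulator for the next distance scale.
Section~\ref{sec:covering} follows their choice of radii and their charging
argument. Doubling the capacities of bottlenecks is the congestion balancing
of \cite{BGS20,BGS21}, and the monotone ES-tree is from \cite{HKN16,HKN14}.

The closest relative of our core algorithm is Chuzhoy's distanced matching
game \cite{Chu23}. It also matches far-apart sets by greedy path packing
\cite{CK19}, and like \cite{CGL20} it recurses on smaller graphs.
Lemma~\ref{lem:gossip} is, up to constants, a special case of the sparsity
of parallel-greedy graphs \cite{BHHT25}; our proof is in the spirit of the
entropy potential of \cite{KKOV07}. Lemma~\ref{lem:split} is standard ball
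growing \cite{Awe85}.

\paragraph{What is New.}
The earlier constructions build a well-connected witness and then protect it
against deletions. We never certify that our auxiliary graph is well
connected. Its core is maintained by one recursive call to the \emph{same}
data structure, and we count how often that call can fail. The capacities
are analyzed one terminal at a time, with no global embedding potential. In
the outer layers, a single invariant covers short distances, long distances
and heavy edges, and every object comes with its path.

\section{Overview of Techniques}

\paragraph{Reduction to Cores.}
An ES-tree is fast if it has few levels. We therefore build emulators at
distance scales that grow by a factor $b=n^{o(1)}$. An emulator consists of
stars, and a star records approximate distances from a set $X$ of small
diameter out to a much larger radius. These distances come from an ES-tree
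in the previous emulator. The difficulty is that $X$ must survive many
deletions, and the adversary can cheaply cut off any single center.

\paragraph{Maintaining a Core.}
Suppose that most of a set $K$ of $k$ terminals has small diameter. We take
a subset $U$ of $k/b$ terminals and keep a sparse graph $H$ on $U$ whose
edges stand for short paths. We recursively maintain a core $Y$ of $H$, and
let $X$ be the terminals that stay near $Y$. When $Y$ runs out, $H$ has two
large far-apart sets. We join them by a matching of short paths, subject to
vertex capacities, and restart the recursion.

\paragraph{Counting Restarts.}
Matchings between far-apart vertices contain only $O(|U|\log n)$ edges in
total. So after $\Theta(\log n)$ successful matchings, the adversary must
have destroyed many paths, and the capacities limit how often it can do so.
If a matching cannot be routed, we double the exhausted capacities and give
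a \emph{strike} to the terminals that they cut off. A terminal that is close
to most of $K$ receives few strikes, so terminals with many strikes can be
discarded. Up to factors that do not grow with $b$, there are $b$ restarts
on instances that are $b$ times smaller, which gives almost-linear time.

\section{Preliminaries}

\paragraph{Graphs and Parameters.}
Until Section~\ref{sec:general}, $G$ is a graph with $n$ vertices, maximum
degree $3$ and integer lengths in $[1,n^2]$, and it undergoes only edge
deletions. We write $\len$ for length and $\ball(S,r)$ for the set of
vertices within $G$-distance $r$ of $S$. Paths are simple, and walks need
not be. We assume that $n$ is large and set
\[
q=\lceil\sqrt{\lg\lg n}\,\rceil,\qquad b=\lceil n^{1/q}\rceil,\qquad
\Lambda=\lceil\lg 2n\rceil .
\]
Updates arrive in batches called \emph{stages}, and all guarantees refer to
the ends of stages. A set is \emph{decremental} if it only shrinks.

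\paragraph{Star Systems.}
A \emph{star} on a set $V$, $|V|\le n$, is a weight function
$\sigma:V\to\{1,2,\dots\}\cup\{\infty\}$. Its \emph{members} are the
vertices of finite weight. A \emph{star system} $\Gamma$ is a collection of
stars that changes in two ways: a star is created, or a weight is raised. A
vertex is \emph{touched} when a star containing it is created (initial stars
included) and when one of its weights is raised. The system has
\emph{recourse} $\Delta$ if each vertex is touched at most $\Delta$ times in
total. We always have $1\le\Delta\le n^{O(1)}$. For $Z\subseteq V$, we write
$\Gamma[Z]$ for the system with all stars restricted to $Z$.

Distinct members $u,v$ of a star $\sigma$ are joined by a \emph{link} of
length $\sigma(u)+\sigma(v)\ge2$. Links define $\Gamma$-paths,
$\Gamma$-walks and the distance $\dist_\Gamma$. A link is always reported
together with its star. Let $\ell_\Gamma(u,v)$ be the length of the shortest
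$u$-$v$ link, or $\infty$ if there is none.

New stars can make $\dist_\Gamma$ decrease, so we also use a monotone
substitute. Let $\ell^*_\Gamma(u,v)$ be the largest value that
$\ell_\Gamma(u,v)$ has had at any stage so far, and let $\dist^*_\Gamma$ be
the shortest-path distance under $\ell^*_\Gamma$. Then $\dist^*_\Gamma$
never decreases. It equals $\dist_\Gamma$ if no star is created after the
initial stage.

We also allow systems whose weights are positive multiples of some
\emph{grain}. Results on star systems apply to them after dividing all
lengths by the grain.

\section{Main Components}

\subsection{Monotone ES-Tree}

Given a system $\Gamma$ on $V$, a decremental set $S\subseteq V$ and an
integer $L\ge1$, the structure $\ES(\Gamma,S,L)$ keeps labels
$\lambda(v)\in\{0,\dots,L\}$, initially zero. After the updates of each
stage, it applies the following rule for as long as possible.
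\begin{quote}
If $v\notin S$, $\lambda(v)<L$, and
$\lambda(v)<\lambda(u)+\ell_\Gamma(u,v)$ for all $u\ne v$, then increase
$\lambda(v)$ by one.
\end{quote}
So labels on $S$ are zero. By integrality, the rule never raises
$\lambda(v)$ above $\lambda(u)+\ell_\Gamma(u,v)$ for any $u\neq v$.

\begin{lemma}\label{lem:es}
If $\Gamma$ has recourse $\Delta$, then $\ES(\Gamma,S,L)$ takes total time
$O(\Lambda\Delta L|V|)$, and:
\begin{enumerate}
\item[(a)] If $\lambda(v)<L$, it can return a $\Gamma$-path from $v$ to $S$
of length at most $\lambda(v)$, in constant time per link.
\item[(b)] $\lambda(v)\le\lambda(u)+\dist^*_\Gamma(u,v)$ for all $u,v$.
\end{enumerate}
In particular, $\lambda(v)=\min\{L,\dist_\Gamma(S,v)\}$ if no star is
created after the initial stage.
\end{lemma}

\begin{proof}
(a) If $v\notin S$ and $\lambda(v)<L$, the rule has stopped because
$\lambda(u)+\ell_\Gamma(u,v)\le\lambda(v)$ for some $u$. Labels strictly
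decrease along such links, so following them leads to $S$.

(b) The inequality $\lambda(v)\le\lambda(u)+\ell^*_\Gamma(u,v)$ holds
initially. Its right side never decreases, and the rule preserves it. Now
sum along a path.

For the time bound, each star $\sigma$ keeps its members $u$ in a heap keyed
by $\lambda(u)+\sigma(u)$, and publishes the minimum key, capped at $L$.
This value never decreases. Each vertex $v$ keeps its stars in a heap keyed
by the published value plus $\sigma(v)$. The minimum key of $v$ decides
whether the rule applies; the term $u=v$ is harmless because it exceeds
$\lambda(v)$. Two heap lookups give the link used in (a). Each of the at
most $\Delta|V|$ memberships causes $O(L)$ heap operations, and each touch
causes $O(1)$.
\end{proof}

Part (b) stays true if $\dist^*_\Gamma$ is measured from a stage before the
tree was started, since this only enlarges it.

\subsection{Robust Core}

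\begin{definition}\label{def:core}
Let $\Gamma$ be a star system on $V$, let $K\subseteq V$ be a set of
$k\ge1$ \emph{terminals}, and let $D\ge2$ be an integer. A \emph{clump} is a
set of at least $3k/4$ terminals whose pairwise $\dist^*_\Gamma$-distances
are at most $D$. A \emph{robust core} for $(\Gamma,K,D)$ with stretch
$\alpha$ is an explicitly maintained decremental set $X\subseteq K$ such
that at every stage:
\begin{enumerate}
\item[(C1)] $X$ contains every clump.
\item[(C2)] $X$ is empty or $|X|\ge3k/4$.
\item[(C3)] Given two vertices of $X$, we can return a $\Gamma$-walk of
length at most $\alpha D$ between them.
\end{enumerate}
\end{definition}

Note that a clump was also a clump at all earlier stages.

\subsection{Emulator}

Fix an accuracy $\xi\in(0,1)$ such that $1/\xi$ is an integer.

\begin{definition}\label{def:emulator}
Let $d>0$, let $\gamma\ge1$ be an integer, and let $0\le\eta\le1-\xi$. A
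\emph{$(d,\gamma,\eta)$-emulator} is a star system $\Gamma$ on $V(G)$, with
grain $\xi d$ and recourse $b^4$, such that at every stage:
\begin{enumerate}
\item[(E1)] Every link can be \emph{unfolded} into a walk in $G$ that has
the same ends and is no longer than the link.
\item[(E2)] Every vertex $v$ has a radius $R\in[d,\gamma d]$ with the
following property. If $P$ is a path in $G$ from $v$ to $u\ne v$ whose
length \emph{without its last edge} is at most $R$, then
\[\ell_\Gamma(v,u)\le(1+\eta)\,\len(P)+\xi R .\]
\end{enumerate}
\end{definition}

Because the last edge is exempt, heavy edges need no separate treatment.

\section{Implementing Robust Cores}\label{sec:core}

Let $T=32\Lambda$ and $D_0=8T\Lambda$.

\begin{theorem}[Robust Core]\label{thm:core}
Suppose that $\Gamma$ has recourse $\Delta$ and $k\le b^j$. We can maintain
a robust core for $(\Gamma,K,D)$ with stretch $(2D_0)^j$ in total time
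\[O\big(\Lambda^{11j}\,b\,\Delta^2D^3\,|V|^2/k\big).\]
A query (C3) takes time $O((j+1)(2D_0)^jD)$.
\end{theorem}

\subsection{Two Facts about Unweighted Graphs}

In this subsection, $U$ is a set of at most $n$ vertices and distances are
counted in hops.

\begin{lemma}\label{lem:gossip}
Let $M_1,\dots,M_T$ be matchings on $U$. Suppose that for each $i$, the ends
of every edge of $M_i$ are more than $2T$ hops apart in
$M_1\cup\dots\cup M_{i-1}$. Then $\sum_i|M_i|\le\Lambda|U|/2$.
\end{lemma}

\begin{proof}
Start with $I(v)=\{v\}$ for all $v$. Process the matchings in order, and for
each edge $uv$ replace both $I(u)$ and $I(v)$ by their union. Before $M_i$
is processed, $I(v)$ lies within $i-1$ hops of $v$ in
$M_1\cup\dots\cup M_{i-1}$. So each union is a union of disjoint sets. Since
$(x+y)^2\ge4xy$, every edge raises $\sum_v\lg|I(v)|$ by at least $2$. This
sum starts at $0$ and never exceeds $\Lambda|U|$.
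\end{proof}

\begin{lemma}\label{lem:split}
Let $H$ be a graph on $U$ with maximum degree at most $T$, in which every
ball of radius $2T\Lambda$ has fewer than $3|U|/4$ vertices. In time
$O(T|U|)$ we can find sets $A,B\subseteq U$, each of size at least $|U|/16$,
that are more than $2T$ hops apart.
\end{lemma}

\begin{proof}
Start with $A=\emptyset$. While $|A|<|U|/16$, pick $v\notin A$ and grow
balls around $v$ in $H-A$. Find the least $i\ge0$ for which the \emph{outer}
ball, of radius $2T(i+1)$, is at most twice as large as the \emph{inner}
ball, of radius $2Ti$. Add the inner ball to $A$. At the end, let $B$ be the
set of vertices in no outer ball.

Each inner ball has at least $2^i$ vertices, so $i+1\le\Lambda$. Hence the
last outer ball has fewer than $3|U|/4$ vertices. The earlier ones have
total size at most $2\cdot|U|/16$, so $|B|\ge|U|/8$.

Consider a path of at most $2T$ hops that starts in $A$, and take the
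earliest inner ball that meets it. The whole path lay in $H-A$ when that
ball was grown, so it lies in the corresponding outer ball and avoids $B$.
Finally, the searches take time $O(T)$ per vertex of an outer ball, and the
outer balls have total size at most $2|A|$.
\end{proof}

\subsection{Algorithm}

We use induction on $j$. If $k=1$, we keep $X=K$ forever. Otherwise we start
with $X=K$, with \emph{capacity} $\kappa(v)=1$ for all $v\in V$, and with no
\emph{strikes} on any terminal. Two rules are always in force:
\begin{itemize}
\item A terminal with more than $4D\Lambda$ strikes is removed from $X$.
\item If $|X|<3k/4$, we set $X=\emptyset$ and stop for good.
\end{itemize}

The algorithm runs in \emph{epochs}. An epoch begins by choosing any
$U\subseteq X$ of size $\lceil k/b\rceil\le b^{j-1}$, and letting $H$ be the
edgeless graph on $U$. Each edge later added to $H$ is \emph{backed} by a
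$\Gamma$-path of length at most $2D$ between its ends. We delete the edge as
soon as any vertex on that path is touched. We view $H$ as a star system in
which each edge is a star with weight $1$ at both ends, so one hop has
length $2$.

An epoch consists of $T$ \emph{rounds}, unless it is \emph{aborted} earlier.
Capacities and strikes carry over between epochs. A round has three steps.

\begin{enumerate}
\item \textbf{Watch.} Recursively start a robust core $Y$ for $(H,U,D_0)$,
and start $\ES(\Gamma,Y,2D+1)$. In the current stage and each later one,
bring $H$, $Y$ and the labels up to date, and then act as follows.
\begin{itemize}
\item If $Y=\emptyset$, go to Step 2.
\item Otherwise, if at most $k/2$ terminals have label at most $D$, give a
strike to every vertex of $Y$ and abort the epoch.
\item Otherwise, remove from $X$ all terminals with label above $2D$, and
wait for the next stage.
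\end{itemize}

\item \textbf{Split.} Apply Lemma~\ref{lem:split} to $H$, obtaining sets $A$
and $B$.

\item \textbf{Route.} Let $\Gamma'$ be a copy of the current $\Gamma$, and
run $\ES(\Gamma',A,2D+1)$. While fewer than $|U|/32$ paths have been found
and some vertex of $B$ has label at most $2D$, take its path to $A$ and
remove the two ends from $A$ and $B$. Once a vertex $v$ lies on $\kappa(v)$
paths of this round, call it \emph{saturated} and remove it from all stars
of $\Gamma'$.
\begin{itemize}
\item If at least $|U|/32$ paths are found, add to $H$ an edge backed by
each of them. This ends the round.
\item Otherwise, the remaining sets $A$ and $B$ are more than $2D$ apart in
$\Gamma'$. So one of them has at most $k/2$ terminals within
$\Gamma'$-distance $D$. Choose $A$ if its labels show that it has this
property, and $B$ otherwise. Give a strike to every vertex of the chosen
set, double the capacity of every saturated vertex, and abort the epoch.
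\end{itemize}
\end{enumerate}

Step 2 is justified as follows. Each round adds a matching, so $H$ has
maximum degree at most $T$. During Step 1 the graph $H$ only loses edges, so
$\dist^*_H=\dist_H$. A ball of radius $2T\Lambda$ hops has diameter at most
$D_0$ in the star system. If it had $3|U|/4$ vertices it would be a clump,
and then $Y\ne\emptyset$ by (C1).

\subsection{Analysis}

A saturated vertex has $\kappa(v)\le|U|\le n$. Hence each capacity is
doubled at most $\Lambda$ times.

\begin{lemma}[Correctness]
The set $X$ is a robust core with stretch $(2D_0)^j$.
\end{lemma}

\begin{proof}
Property (C2) is enforced directly. For (C1), let $Q$ be a clump at some
stage, and hence at all earlier stages. We show that no $x\in Q$ has been
removed so far. The stopping rule then cannot have applied either.

\emph{Step 1.} If $Y$ meets $Q$, then by Lemma~\ref{lem:es}(b) all of $Q$
has label at most $D$, and no strike is given. So $x$ gets no strike in this
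step. If more than $k/2$ terminals have label at most $D$, one of them is in
$Q$. Then $\lambda(x)\le2D$ by Lemma~\ref{lem:es}(b), so $x$ is not removed.

\emph{Step 3.} For each $y\in Q$, fix an $x$-$y$ path of
$\ell^*_\Gamma$-length at most $D$. It has at most $D/2+1\le D$ vertices,
and its vertex sequence forms a $\Gamma$-path of length at most $D$ at every
stage so far. When $x$ gets a strike, at most $k/2$ terminals are within
$\Gamma'$-distance $D$ of $x$. So at least $k/4$ of the fixed paths contain
a saturated vertex, whose capacity is then doubled. This can happen to one
path at most $D\Lambda$ times, and there are at most $k$ paths. Hence $x$
has at most $4D\Lambda$ strikes, which proves (C1).

For (C3), note that a stage with $X\neq\emptyset$ ends while we wait in
Step~1, so all of $X$ has label at most $2D$. Join the two query vertices to
$Y$ by Lemma~\ref{lem:es}(a). Join the two resulting vertices of $Y$ by a
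recursive query, which returns at most $(2D_0)^{j-1}D_0/2$ edges of $H$.
Replace these edges by their backing paths, which are intact. The total
length is at most $4D+(2D_0)^{j-1}D_0D\le(2D_0)^jD$. Each of the $j$ levels
of the recursion spends time $O((2D_0)^jD)$.
\end{proof}

\begin{lemma}\label{lem:rounds}
The total number of rounds is $O(\Lambda^2\Delta D^2|V|/|U|)$.
\end{lemma}

\begin{proof}
\emph{Aborted epochs.} Such an epoch strikes either $Y$, which has at least
$3|U|/4$ vertices, or what remains of $A$ or $B$, which is at least
$|U|/16-|U|/32$ vertices. These vertices were in $X$ when the epoch began,
so no terminal ever gets more than $4D\Lambda+1\le5D\Lambda$ strikes. Thus
at most $160kD\Lambda/|U|$ epochs are aborted.

\emph{Total capacity.} Capacities change only at an abort in Step 3. The
increase is the total capacity of the saturated vertices. This is at most
the total number of vertices on the paths found, so it is at most
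$(D+1)|U|/32\le D|U|/16$. Therefore, at all times,
\[\sum_v\kappa(v)\le|V|+10kD^2\Lambda\le11\Lambda D^2|V|.\]

\emph{Completed epochs.} Such an epoch adds at least $T|U|/32=\Lambda|U|$
edges to $H$. Consider those that are still present at its end. They satisfy
the hypothesis of Lemma~\ref{lem:gossip}, because each stayed in $H$ during
all later rounds. So at least $\Lambda|U|/2$ edges were deleted in the
epoch.

On the other hand, a vertex $v$ lies on at most $T\kappa(v)$ backing paths
at any time, and it is touched at most $\Delta$ times. So at most
$11T\Delta\Lambda D^2|V|$ edges are deleted over all epochs. It follows that
$O(\Lambda\Delta D^2|V|/|U|)$ epochs are completed. Each epoch has at most
$T$ rounds, and the lemma follows.
\end{proof}

\paragraph{Total Update Time.}
Apart from the recursive call, a round costs $O(\Lambda\Delta D|V|)$. This
pays for two ES-trees, for Lemma~\ref{lem:split}, and for storing at each
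vertex the backing paths through it. By Lemma~\ref{lem:rounds} and
$|U|\ge k/b$, these costs sum to $O(\Lambda^3b\Delta^2D^3|V|^2/k)$.

The recursive call has recourse $2T=O(\Lambda)$ and distance parameter
$D_0=O(\Lambda^2)$, and all $|U|$ of its vertices are terminals. By
induction it costs $O(\Lambda^{11(j-1)+8}\,b|U|)$. Over all rounds this is
$O(\Lambda^{11j-1}\,b\Delta D^2|V|)$. The spare factor $\Lambda$ absorbs the
constants of the induction, which proves Theorem~\ref{thm:core}.

\medskip
From now on we take $j=q$, so the stretch is $\alpha=(2D_0)^q$.

\section{Implementing Approximate Balls}

Let $\Gamma$ be a $(d,\gamma,\eta)$-emulator and let $Z\subseteq V(G)$ be a
fixed set. We derive two consequences of Definition~\ref{def:emulator}.

\begin{lemma}[Approximate Ball]\label{lem:ball}
Let $S$ be decremental, let $L$ be a positive multiple of $\xi d$, and
suppose that $\ball(S,L)\subseteq Z$. The labels of $\ES(\Gamma[Z],S,L)$
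satisfy
\[\lambda(v)\le(1+\eta+\xi)\,\dist_G(S,v)+\xi\gamma d,\]
and $\lambda(v)\ge\dist_G(S,v)$ whenever $\lambda(v)<L$.
\end{lemma}

\begin{proof}
The lower bound follows from Lemma~\ref{lem:es}(a) and (E1). For the upper
bound, let $g(v)$ be $0$ if $v\in S$, and the claimed bound otherwise. Since
$g$ never decreases, it suffices to show that raising a label $\lambda(v)$
preserves $\lambda\le g$. This is clear if $g(v)\ge L$.

Otherwise a shortest path from $v\notin S$ to $S$ lies in $Z$. Let $R$ be
the radius of $v$. Let $u$ be the first vertex on the path that is in $S$ or
is farther than $R$ from $v$. Then (E2) applies to the subpath $P$ from $v$
to $u$. If $u\in S$, it gives $\ell_\Gamma(v,u)\le g(v)$. If $u\notin S$,
then $\len(P)>R$, and it gives
$\ell_\Gamma(v,u)\le(1+\eta+\xi)\len(P)=g(v)-g(u)$. In both cases the new
label is at most $\lambda(u)+\ell_\Gamma(v,u)\le g(v)$.
\end{proof}

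\begin{lemma}\label{lem:persist}
Let $r\ge d$. If $G$ currently has a $u$-$v$ path of length at most $r$
inside $Z$, then $\dist^*_{\Gamma[Z]}(u,v)\le4\gamma r$.
\end{lemma}

\begin{proof}
Walk along the path and end a piece as soon as its length exceeds $d$. This
gives at most $r/d+1\le2r/d$ pieces. Each piece $P$ existed at all earlier
stages and has length at most $d$ without its last edge. By (E2), its ends
were always joined by a link of length at most $2\len(P)+\gamma d$. The sum
is at most $2r+2\gamma r$.
\end{proof}

\section{Implementing the Covering}\label{sec:covering}

\begin{theorem}[Next Scale]\label{thm:next}
Suppose that a $(d,\gamma,\eta)$-emulator $\Gamma$ is maintained for us. Let
$\beta=1200\alpha\gamma/\xi$ and $\gamma'=\beta^q$, and assume that
$160q\gamma'/\xi\le b$ and $\eta\le1-2\xi$. Then we can maintain a
$(bd,\gamma',\eta+\xi)$-emulator in additional total time $nb^{O(1)}$. Each
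of its links can be expanded, in time $b^{O(1)}$, into a walk that is no
longer than the link and consists of links of $\Gamma$ and edges of $G$.
\end{theorem}

\subsection{Algorithm}

Let $r_i=\beta^i\,bd$ for $0\le i\le q$. We maintain a collection of
\emph{clusters}, each of which \emph{covers} some vertices. In each stage we
first update the existing clusters. Then, while some vertex $v$ is
uncovered, we create a cluster with center $v$ as follows.

\begin{enumerate}
\item Its \emph{level} is the least $i\ge0$ with
$|\ball(v,r_{i+1})|\le b^{i+1}$. Since $b^q\ge n$, we have $i<q$. Fix the
sets and numbers
\[
K=\ball(v,r_i),\quad Z=\ball(v,r_{i+1}/3),\quad
D=16\gamma r_i,\quad \rho=\alpha D,\quad R=8\rho/\xi,\quad L=3R .
\]
\item From now on, maintain a robust core $X$ for $(\Gamma[Z],K,D)$ and the
labels $\lambda$ of $\ES(\Gamma[Z],X,L)$. The cluster covers the vertices
$x\in Z$ with $\lambda(x)\le\rho$.
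\item Add a star $\sigma$ to the new emulator. Its weight $\sigma(y)$ is
\[
\rho+\min\{\lambda(x)+\len(xy)\;:\;x\in Z,\ \lambda(x)<L,\
x=y\text{ or }xy\in E(G)\},
\]
rounded up to a multiple of $\xi bd$. Here $\len(yy)=0$ and
$\min\emptyset=\infty$. These weights never decrease.
\end{enumerate}

\subsection{Analysis}

The choice of $i$ gives $|K|\ge b^i$ and $|Z|\le b^{i+1}$. The choice of
$\beta$ gives $r_i+L\le r_{i+1}/3$. As $X\subseteq K$ and distances only
grow, we always have $\ball(X,L)\subseteq Z$, so Lemma~\ref{lem:ball}
applies. In particular, a vertex within distance $r_i$ of $X$ has label at
most $2r_i+\xi\gamma d\le\rho$, and is covered.

\begin{lemma}\label{lem:scatter}
If $x\in K$ is within $G$-distance $2r_i$ of at least $3|K|/4$ vertices of
$K$, then $x\in X$.
\end{lemma}

\begin{proof}
The shortest paths from $x$ to these vertices lie in $Z$, because
$3r_i\le r_{i+1}/3$. By Lemma~\ref{lem:persist} these vertices, which
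include $x$, have pairwise $\dist^*_{\Gamma[Z]}$-distance at most
$16\gamma r_i=D$. So they form a clump, and (C1) applies.
\end{proof}

In particular, a newly created cluster covers its center.

\begin{lemma}\label{lem:overlap}
Over all time, each vertex $x$ lies in the set $K$ of at most $5b$ clusters
of level $i$, and in the set $Z$ of at most $5b^2$ of them.
\end{lemma}

\begin{proof}
Let $K_1,K_2,\dots$ be the level-$i$ sets $K$ that contain $x$, in order of
creation. When $K_{h+1}$ is created, its center is uncovered and within
distance $r_i$ of $x$. So $x$ is not in the core of $K_h$ at that time. By
Lemma~\ref{lem:scatter}, more than $|K_h|/4\ge b^i/4$ vertices of $K_h$ are
then outside $\ball(x,2r_i)$. All of them were inside this ball when $K_h$
was created. The ball only shrinks, and it had at most $b^{i+1}$ vertices
when $K_1$ was created. So there are at most $4b+1\le5b$ sets $K_h$.

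Next, let $v$ be the center of the first level-$i$ cluster with $x\in Z$,
and let $N$ be the set $\ball(v,r_{i+1})$ at its creation. Every level-$i$
cluster with $x\in Z$ has $K\subseteq N$, because distances only grow and
$2r_{i+1}/3+r_i\le r_{i+1}$. Each such $K$ has at least $b^i$ vertices, and
each of the at most $b^{i+1}$ vertices of $N$ lies in at most $5b$ of them.
So there are at most $5b^2$ such clusters.
\end{proof}

\paragraph{Property (E1).}
Consider a link $yy'$ of $\sigma$, and let $x,x'$ attain the minima that
define $\sigma(y)$ and $\sigma(y')$. Go from $y$ to $x$, then to $X$ by
Lemma~\ref{lem:es}(a), then across $X$ by (C3), and then to $x'$ and $y'$.
This walk has length at most $\sigma(y)+\sigma(y')$. It consists of at most
two edges of $G$ and links of $\Gamma$, which can be unfolded in turn.

\paragraph{Property (E2).}
Given $v$, take a cluster that covers it. We show that the number $R$ of
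this cluster is a radius for $v$. Clearly $bd\le R\le r_q=\gamma'bd$. Let
$P$ be a path from $v$ to $u$ with last edge $xu$, whose length $p$ without
this edge is at most $R$. Then $\dist_G(X,x)\le\rho+p<L$, so $x\in Z$. By
Lemma~\ref{lem:ball},
\[
\lambda(x)\le(1+\eta+\xi)(\rho+p)+\xi\gamma d\le(1+\eta+\xi)p+3\rho<L .
\]
Rounding adds at most $\xi bd\le\rho$ to a weight. Hence
$\sigma(u)\le(1+\eta+\xi)\len(P)+5\rho$ and $\sigma(v)\le3\rho$. Their sum
is at most $(1+\eta+\xi)\len(P)+\xi R$, as required.

\paragraph{Recourse.}
By Lemma~\ref{lem:overlap} and the degree bound, a vertex $y$ belongs to at
most $20qb^2$ stars over all time. Its weight in a star changes only when an
incident edge is deleted or one of at most four labels rises. A label rises
at most $L/(\xi d)\le\gamma'b/\xi$ times. So each star touches $y$ at most
$8\gamma'b/\xi$ times, and the recourse is at most
$160q\gamma'b^3/\xi\le b^4$.

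\paragraph{Total Update Time.}
We find $i$, $K$ and $Z$ by running Dijkstra's algorithm from $v$, which can
stop after $b^{i+1}+1\le b|K|+1$ vertices. Measured in the grain $\xi d$,
both $D$ and $L$ are integers of size at most $b^2$. Also $|Z|\le b|K|$,
$\alpha\le b$ and $\Lambda^{11q}\le\alpha^6$. By Theorem~\ref{thm:core} and
Lemma~\ref{lem:es}, a cluster therefore costs $|Z|b^{O(1)}$ in total, and
expanding a link costs $b^{O(1)}$.

An update at a vertex $x$ is forwarded only to the clusters with $x\in Z$,
and a counter at each vertex records how many clusters cover it. By
Lemma~\ref{lem:overlap}, the sets $Z$ have total size at most $5qb^2n$. This
proves Theorem~\ref{thm:next}.

\section{Putting it all Together}

\subsection{Bounded Degree and Bounded Lengths}

\begin{theorem}\label{thm:bounded}
Let $G$ have maximum degree $3$ and integer lengths in $[1,n^2]$, and let it
undergo edge deletions. For $1/\polylog(n)\le\delta\le1$, we can explicitly
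maintain estimates with
$\dist_G(s,t)\le\tilde d(t)\le(1+\delta)\dist_G(s,t)$ in total time
$nb^{O(1)}$. If $\tilde d(t)$ is finite, we can return an $s$-$t$ walk of
length at most $\tilde d(t)$ in time $O(1)+\tilde d(t)\,b^{O(1)}$.
\end{theorem}

\begin{proof}
Let $\xi=1/\lceil(3q+2)/\delta\rceil$ and $d_j=b^j/2$. Let $\gamma_0=1$ and
$\gamma_{j+1}=(1200\alpha\gamma_j/\xi)^q$. For $j\le3q$ we have
\[
\lg\gamma_j\le q^{j+1}\lg(1200\alpha/\xi)=q^{O(q)}\lg\lg n=(\lg n)^{o(1)},
\]
whereas $\lg b\ge(\lg n)/q$. So $160q\gamma_j/\xi\le b$ for large $n$.

Let $\Gamma_0$ have one star for each edge $e$, with weight $\len(e)/2$ at
both ends. This is a $(d_0,1,0)$-emulator: with $R=1/2$, condition (E2)
concerns single edges only. Theorem~\ref{thm:next} now gives a
$(d_j,\gamma_j,j\xi)$-emulator $\Gamma_j$ for each $j\le3q$. After a
deletion, we update the emulators in order of increasing $j$.

Run $\ES(\Gamma_j,\{s\},2b^2d_j)$ for every $j$. Let $\tilde d(t)$ be the
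smallest label of $t$ that is below the cap of its tree, or $\infty$ if
there is none. All of this takes time $nb^{O(1)}$, and
$\tilde d(t)\ge\dist_G(s,t)$ by Lemma~\ref{lem:ball}.

Suppose that $x=\dist_G(s,t)$ is finite and positive, so $1\le x<n^3$. Take
the largest $j\le3q$ with $\gamma_jd_j\le x$. Then $x<b^2d_j$: if $j<3q$
this holds because $\gamma_{j+1}\le b$, and if $j=3q$ because
$n^3\le2d_{3q}$. By Lemma~\ref{lem:ball}, the label of $t$ in tree $j$ is at
most $(1+(j+1)\xi)x+\xi x\le(1+\delta)x$, which is below the cap.

To report a walk, take the path of Lemma~\ref{lem:es}(a) and expand its
links scale by scale. The final walk has at most $\tilde d(t)$ edges. Every
link has distinct ends and so yields at least one of these edges. Thus we
expand at most $\tilde d(t)$ links per scale, each in time $b^{O(1)}$.
\end{proof}

\subsection{General Graphs: Proof of Theorem~\ref{thm:main}}\label{sec:general}

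Now let $G$ be the input graph, and let $\len$ denote its current weights.
We may assume that $\eps\le1$, that $G$ has no isolated vertices initially,
and, by padding, that $m$ is large. Let $\delta=\eps/(C\lg m)$ for a large
constant $C$.

\paragraph{Rounded Graphs.}
We use a standard reduction. For each power of two $\mu\in[m^{-2},4mW]$,
define a graph $G_\mu$ as follows.
\begin{itemize}
\item Replace each edge $e$ by parallel copies of lengths
$\lceil(1+\delta)^i\rceil$, for $i=0,1,\dots$ up to the first $i$ with
$(1+\delta)^i\ge m^2$. A copy of length $c$ is deleted once $e$ is deleted
or $\len(e)>c\mu$.
\item Replace each vertex by a balanced binary tree with unit-length edges
and one leaf for each incident copy. The root represents the vertex.
\end{itemize}
The graph $G_\mu$ has $\Theta(m\log m/\delta)$ vertices and meets the
requirements of Theorem~\ref{thm:bounded}. We keep the thresholds $c\mu$ in
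sorted order, so an update of $G$ that deletes no copy costs constant time.
Let $a_\mu(t)$ be $\mu$ times the estimate of $t$ in $G_\mu$.

The walk reported in $G_\mu$ projects to an $s$-$t$ walk in $G$ of length at
most $a_\mu(t)$. Conversely, if $e$ has a remaining copy, then it has one of
length at most $(1+\delta)\len(e)/\mu+1$, and crossing a tree costs
$O(\log m)$. So there is a $\tau=O(\log m)$ with the following property. If
$P$ is an $s$-$t$ path with $h$ edges, all of which have copies in $G_\mu$,
then
\begin{equation}\label{eq:round}
a_\mu(t)\le(1+3\delta)\,\len(P)+\tau h\mu .
\end{equation}

\paragraph{Distances.}
We maintain $\min_\mu a_\mu(t)$ for each $t$ with a heap. This is at least
$x=\dist_G(s,t)$. If $1\le x<\infty$, take $\mu$ with
$\delta x/(2\tau m)<\mu\le\delta x/(\tau m)$. This $\mu$ is in our range and
$x/\mu\le m^2$, so all edges of a shortest path have copies in $G_\mu$. By
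\eqref{eq:round}, $a_\mu(t)\le(1+4\delta)x$. There are $O(\log(mW))$ graphs
$G_\mu$, so the total time is $m^{1+o(1)}\polylog W$.

\paragraph{Returning the Path.}
Given $t\neq s$, start from the $\mu$ that minimizes $a_\mu(t)$. Double
$\mu$ for as long as
\[a_{2\mu}(t)\le(1+4\delta)\,a_\mu(t).\]
The ratio $a_\mu(t)/\mu$ is a finite estimate in $G_\mu$, so it lies between
$1$ and $m^{O(1)}$. Each doubling multiplies it by at most $2/3$. Hence
there are $O(\log m)$ doublings, and throughout
\[a_\mu(t)\le(1+4\delta)^{O(\log m)}x\le(1+\eps)x .\]
In particular $\mu\le a_\mu(t)\le2mW$, so $G_{2\mu}$ always exists.

For the final $\mu$, obtain the walk in $G_\mu$, project it to $G$, and
erase its loops. The result is a simple path $\pi$ with
$\len(\pi)\le a_\mu(t)\le(1+\eps)x$. Its edges have copies in $G_\mu$, and
therefore in $G_{2\mu}$. Since the doubling stopped, \eqref{eq:round} gives
\[
(1+4\delta)\,a_\mu(t)<a_{2\mu}(t)\le(1+3\delta)\,a_\mu(t)+2\tau|\pi|\mu .
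\]
So $a_\mu(t)/\mu<2\tau|\pi|/\delta$. By Theorem~\ref{thm:bounded}, the query
takes time $|\pi|\,n^{o(1)}$. This completes the proof of
Theorem~\ref{thm:main}. \qed

\end{document}
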